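# Boundary algebraic Bethe Ansatz for supersymmetric vertex models of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary Bethe Ansatz for the $U_q[\mathrm{osp}(2|2)^{(2)}]$ nineteen-vertex model is extended to arbitrary rank. We prove, for every number of particles, a theorem that lifts Bethe states of Sklyanin's transfer matrix from a model with two states fewer. It applies to the series $U_q[\mathrm{sl}(r|2m)^{(2)}]$, $U_q[\mathrm{osp}(r|2m)^{(1)}]$ and $U_q[\mathrm{osp}(2r+2|2m)^{(2)}]$, and allows block-diagonal reflection matrices. For the first two series with $r$ odd, we obtain eigenvectors, eigenvalues and Bethe Ansatz equations for all ranks and all pairs of diagonal $K$-matrices. In even dimension the problem is reduced to a two-state chain.

*Keywords:* algebraic Bethe Ansatz, open boundary conditions, twisted Lie superalgebras, nested Bethe Ansatz.

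## 1. The model

Integrable chains with reflecting ends are governed by Sklyanin's double-row transfer matrix [2–4]. Vieira and Lima-Santos [1] applied the algebraic Bethe Ansatz (ABA) to it for the nineteen-vertex model of Yang and Zhang [5], with diagonal boundaries. They treat one and two particles and infer the $n$-particle formulae from these cases. Related three-state models are solved in [6].

The Yang–Zhang model is among the smallest members of a large class. The $R$-matrices of the three series above are known [7–9], as are many of their reflection matrices [10–12] and the periodic ABA for the first two series [8]. A solution of the open chains was anticipated in [10], but we know of none for general $r$ and $m$. The closest results are those of Li, Shi and Yue [13, 14] for the non-graded series $A^{(2)}$, $B^{(1)}$, $C^{(1)}$, $D^{(1)}$ with diagonal boundaries. Open $\mathrm{gl}(m|n)$ chains are solved in [15] and rational orthogonal and symplectic chains in [16]. Rational $\mathrm{osp}$ chains were treated by the analytical Bethe Ansatz in [17].

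Here we prove one reduction step for all three series (Theorem 1) and iterate it (Theorem 2). The cases $m=0$ and $r=1$ of Theorem 2 overlap with [1, 6, 13, 14], since the $r=1$ matrices are equivalent to non-graded ones [8]. The cases $r\ge3$, $m\ge1$ appear to be new.

Several ingredients are borrowed. Nesting goes back to Yang [18], and for these $R$-matrices to [19]. We use matrix product wave functions [20], a basis that diagonalizes one monodromy entry [21], sums over reflected rapidities [22], and boundary states with their intertwining relation [23]. Combining them lets us remove the unwanted terms without computing commutation relations.

We work with $\check R=P^gR$, so that no grading signs appear. The matrix $\check R_j$ acts on the factors $j,j+1$, and $K_j$ acts on the factor $j$.

A *model* consists of a finite-dimensional space $V$, meromorphic invertible matrices $\check R(u)$ and $K^\pm(u)$, a number $\rho$, and a non-degenerate tensor $s\in V\otimes V$. Writing $\bar u=-u-\rho$, we require

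$$\check R_1(u)\check R_2(u+v)\check R_1(v)=\check R_2(v)\check R_1(u+v)\check R_2(u),\qquad \check R(u)\check R(-u)=1,\tag{1}$$

$$\check R_2(u)(s\otimes z)=d(u)\,\check R_1(\bar u)(z\otimes s)\quad(z\in V),\qquad d(u)d(\bar u)=1,\tag{2}$$

$$\check R(u-v)K(u)\check R(u+v)K(v)=K(v)\check R(u+v)K(u)\check R(u-v).\tag{3}$$

Equation (2) is crossing symmetry, with a scalar function $d$. The reflection equation (3) is imposed for $K=K_1^-$ and for $K=K_2^+$. We write $s^*$ for the bilinear form inverse to $s$.

The model has *three levels* if $V=V_0\oplus V_1\oplus V_2$, with $V_0=\mathbb Ce$, $V_2=\mathbb Ce'$ and $V_1\neq0$, and the following conditions hold. The matrices $\check R$ and $K^\pm$ preserve the total level, $s$ has level 2, $K^\pm e=e$, and $\check R(e\otimes e)=e\otimes e$. For $z\in V_1$,

$$\check R(u)(e\otimes z)=b(u)\,z\otimes e+e\otimes c_+(u)z,\qquad \check R(u)(z\otimes e)=b(u)\,e\otimes z+c_-(u)z\otimes e,\tag{4}$$

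$$b(u)=\frac{\sinh u}{\sinh(u+\eta)},\qquad c_\pm(u)=\frac{\sinh\eta\;e^{\pm uD}}{\sinh(u+\eta)},\tag{5}$$

where $\sinh2\eta\ne0$ and $D\in\mathrm{End}\,V_1$ is constant. The matrices $K^\pm$ need not be diagonal on $V_1$.

Take the components of (2) of levels $(1,0,1)$, $(0,0,2)$, $(2,0,0)$ for $z=e$, and $(0,1,2)$ for $z\in V_1$. The first gives

$$d(u)=b(u)/b(\bar u)=b(u)\,b(u+\rho-\eta).\tag{6}$$

The others show that both amplitudes $e'\otimes e\leftrightarrow e\otimes e'$ equal $d(u)$, and that $e'\otimes z\to z\otimes e'$ has amplitude $b(u)$.

The $R$-matrix of [1], divided by $r_1$, has three levels, with $x=e^{2u}$, $q=e^\eta$, $e^{2\rho}=-q$ and $D=1$.

## 2. The boundary algebraic Bethe Ansatz

For $N$ sites with inhomogeneities $\theta_k$, the transfer matrix is

$$t(u)=\mathrm{tr}_{N+1}\big[\mathsf K_{N+1}(u)\,\check R_N(u-\theta_N)\cdots\check R_1(u-\theta_1)K_1^-(u)\check R_1(u+\theta_1)\cdots\check R_N(u+\theta_N)\big].\tag{7}$$

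Here $\mathsf K$ is defined by $\mathrm{tr}[\mathsf K(u)X]=s^*(X\otimes K^+(\bar u))s$. This is the usual isomorphism onto dual reflection matrices [3, 4]. It supplies the crossing matrix and the signs of the supertrace.

Put $A=V\otimes V$, and define

$$\beta^-=(K^-(u)\otimes1)s,\qquad \beta^+=s^*(1\otimes K^+(\bar u)),\qquad L(\theta)=\frac{\check R_1(u-\theta)\check R_2(\bar u-\theta)}{d(\bar u-\theta)}.$$

The map $L(\theta):A\otimes V\to V\otimes A$ carries two lines across a site. The Appendix shows that

$$t(u)\psi=(1\otimes\beta^+)L(\theta_N)\cdots L(\theta_1)(\beta^-\otimes\psi),\tag{8}$$

$$\begin{aligned}K_1^-(\theta)L(-\theta)(\beta^-\otimes z)&=L(\theta)(\beta^-\otimes K^-(\theta)z),\\ K^+(\theta)(1\otimes\beta^+)L(\theta)&=(1\otimes\beta^+)L(-\theta)K_3^+(\theta).\end{aligned}\tag{9}$$

A *standing wave* with factor $\nu$ is a $V^{\otimes N}$-valued function $g$ on the signed permutations $y$ of $(\theta_1,\dots,\theta_N)$ such that

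$$\begin{gathered}\check R_j(y_j-y_{j+1})g(y)=g(\dots,y_{j+1},y_j,\dots),\\ K_1^-(y_1)g(-y_1,y_2,\dots)=g(y),\qquad K_N^+(y_N)g(y)=\nu(y_N)g(\dots,-y_N).\end{gathered}\tag{10}$$

These relations make $g(y)$ a joint eigenvector of the scattering matrices of the open chain [24]. We call $g$ an *eigenwave* if also $t(u)g(y)=\Lambda(u)g(y)$ for every $y$, where $t$ has inhomogeneities $y$.

### 2.1 The reference state

We excite the reference state $e^{\otimes N}$ by drawing lines of rapidities $\xi_1,\dots,\xi_n$ across it. Let $W=V^{\otimes n}$ be the space of these lines. Crossing one site defines

$$Z(\theta)=\check R_1(\xi_1-\theta)\cdots\check R_n(\xi_n-\theta)(\,\cdot\otimes e):\ W\to V\otimes W.$$

In a product of such maps, the site created first stands on the left. By (1),

$$\check R_1(\theta_1-\theta_2)Z(\theta_2)Z(\theta_1)=Z(\theta_1)Z(\theta_2).\tag{11}$$

In particular, the $e$-components $Z_0(\theta)$ commute. We call their joint eigenvalues *weights*.

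We shall repeatedly use the following *cutting rule*. Split the lines as $W=W'\otimes W''$. The site meets $W''$ first, and $Z''$ equals $e\otimes Z_0''$ plus terms that lower the level of $W''$. Hence $Z$ preserves the filtration by the level of $W''$, and acts on its successive quotients as $Z'\otimes Z_0''$.

Let $\Sigma=\{0,\pm\eta,\pm\rho,\pm(\rho-\eta),\pm(\rho-2\eta)\}+i\pi\mathbb Z$, and put $(b_0,b_1,b_2)=(1,b,d)$.

**Lemma 1.** *Suppose that $\xi_i-\xi_j\notin\Sigma$ and $\check R(\xi_i-\xi_j)$ is finite for all $i\neq j$.*

*(a) $W$ is the direct sum of spaces $W_l$, $l\in\{0,1,2\}^n$, of distinct weights $\prod_ib_{l_i}(\xi_i-\theta)$. There are isomorphisms $\iota:V_{l_1}\otimes\dots\otimes V_{l_n}\to W_l$, equal to the identity for one line. At each cut, $\iota(z'\otimes z'')\equiv\iota z'\otimes\iota z''$ modulo lower levels of $W''$.*

*(b) $\check R_i(\xi_i-\xi_{i+1})\,\iota=\iota\,\check r_{l_il_{i+1}}(\xi_i-\xi_{i+1})$, where $\check r_{kl}:V_k\otimes V_l\to V_l\otimes V_k$ acts on the factors $i,i+1$. The maps $\check r_{k0}(u)$, $\check r_{0k}(u)$ and $\check r_{21}(u)$ are the flip multiplied by $b_k(u)$, $1/b_k(-u)$ and $b(u)$, respectively. Moreover,*

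$$\check r:=\check r_{11}=\check R_{11,11}-d^{-1}\check R_{11,20}\check R_{02,11},\tag{12}$$

*where $\check R_{ij,kl}$ is the block from $V_k\otimes V_l$ to $V_i\otimes V_j$.*

*(c) $W^{\le1}=\bigoplus_{l\in\{0,1\}^n}W_l$ is invariant under $Z$.*

*Proof.* By the cutting rule, $Z_0$ is block triangular with the stated scalar blocks. The functions $1,b,d$ have different divisors, and the zeros and poles belonging to different lines are disjoint. The weights are therefore distinct, which gives (a).

By (1), $\check R_i$ intertwines the operators $Z$ of the two orderings. Cutting before line $i$ and after line $i+1$ reduces (b) to two lines. There $\iota(z\otimes e)=z\otimes e$ and $\iota(e'\otimes z)=e'\otimes z$. This gives $\check r_{k0}$ and $\check r_{21}$, and unitarity gives $\check r_{0k}$. For $z\in V_1\otimes V_1$ we have $\iota z=z+\alpha\,e'\otimes e$. Since $\check R\,\iota z$ has no $e\otimes e'$ component, $\alpha$ is fixed and (12) follows.

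Finally, the condition $l_n\le1$ defines an invariant subspace by the cutting rule. By (b), so does each condition $l_i\le1$. ∎

Apply the lemma to $A$, with rapidities $u,\bar u$. Write $\beta^-=\sum_k\iota\beta_k^-$ with $\beta_k^-\in V_k\otimes V_{2-k}$, and let $\beta_k^+$ be the restriction of $\beta^+\iota$ to that space. Let $s_k$ be the corresponding component of $s$, and set

$$Y_+=(e^*\otimes1)\check R(e\otimes1),\qquad Y_-=(1\otimes e^*)\check R(1\otimes e),$$

where $e^*$ takes the $e$-component. The Appendix gives

$$\begin{gathered}\beta_0^+\beta_0^-=\Omega(u):=s^*\big(Y_+(2u)\otimes K^+(\bar u)\big)s,\qquad \beta_2^+\beta_2^-=\bar\Omega(u):=s^*\big(K^-(u)\otimes Y_-(2\bar u)\big)s,\\ \beta_1^-=b(2u)\big(k^-(u+\tfrac\eta2)\otimes1\big)\tilde s,\qquad \beta_1^+=b(2\bar u)\,\tilde s^*\big(1\otimes k^+(\bar u+\tfrac\eta2)\big).\end{gathered}\tag{13}$$

Here $\tilde s=(e^{-\eta D}\otimes1)s_1$ and, on $V_1$,

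$$k^-(u+\tfrac\eta2)=\frac{[K^-(u)-c_+(2u)]e^{\eta D}}{b(2u)},\qquad k^+(u+\tfrac\eta2)=\frac{e^{-\eta D}[K^+(u)-c_-(2u)]}{b(2u)}.\tag{14}$$

**Lemma 2.** *The data $(V_1,\check r,k^\pm,\tilde\rho=\rho-\eta,\tilde s)$ form a model, with crossing factor $\tilde d(u)=b(u)/b(-u-\tilde\rho)$.*

This is proved in the Appendix. We call it the *reduced model*.

### 2.2 The 1-particle state

A particle of rapidity $y$ is a line $\xi=y-\eta/2$ at level 1. For $z\in V_1$,

$$Z(\theta)z=\varphi(y-\theta)\,e\otimes z+\gamma(y-\theta)z\otimes e,$$

where $\varphi(w)=b(w-\frac\eta2)=1/\varphi(-w)$ and $\gamma(w)=c_-(w-\frac\eta2)$. Put $\hat\gamma=\gamma/\varphi$ and $\mu_y(\theta)=\varphi(y+\theta)/\varphi(y-\theta)$. The function $\mu_y$ is even in $y$.

**Lemma 3.** *We have $k^\pm(y)k^\pm(-y)=1$. For $g_\pm\in V_1$,*

$$g_+=-k^-(y)g_-\ \Longrightarrow\ K^-(\theta)\sum_\pm\gamma(\pm y+\theta)g_\pm=\mu_y(\theta)\sum_\pm\gamma(\pm y-\theta)g_\pm,$$

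$$g_-=-k^+(y)g_+\ \Longrightarrow\ K^+(\theta)\sum_\pm\hat\gamma(\pm y-\theta)g_\pm=\mu_y(\theta)\sum_\pm\hat\gamma(\pm y+\theta)g_\pm.$$

*Proof.* Let $\mathcal K(\theta)=e^{-\theta D}K^-(\theta)e^{-\theta D}$ on $V_1$. The block of (3) from $V_1\otimes e$ to $e\otimes V_1$ reads

$$\mathcal K(\theta)F(\theta)=F(-\theta),\qquad F(\theta)=\sinh(\theta+v)-\sinh(\theta-v)\mathcal K(v).$$

Fix a generic $v$. Then $F$ is generically invertible, since $F(v)=\sinh2v$. Being a combination of $e^{\pm\theta}$, it satisfies

$$F(-u)\sinh(2u+\eta)-F(u)\sinh\eta=F(-u-\eta)\sinh2u.$$

Thus (14) becomes

$$k^-(y)=e^{(y-\eta/2)D}F(-y-\tfrac\eta2)F(y-\tfrac\eta2)^{-1}e^{(y+\eta/2)D},$$

which shows that $k^-(y)k^-(-y)=1$.

Put $h_\pm=e^{(\eta/2\mp y)D}g_\pm$ and $p(\theta)=\sinh(\theta-y+\frac\eta2)h_++\sinh(\theta+y+\frac\eta2)h_-$. After clearing denominators, the first identity is $\mathcal K(\theta)p(\theta)=p(-\theta)$. It holds if $p(\theta)=F(\theta)h$ for a constant vector $h$. Comparing values at $\theta=\pm y-\eta/2$ shows that, for generic $y$, such an $h$ exists exactly when $g_+=-k^-(y)g_-$. Continuity covers the other $y$ at which $k^-$ is finite.

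The statements for $K^+$ follow by the substitutions $D\to-D$ and $g_\pm\to e^{\eta D}g_\mp$. ∎

### 2.3 The 2-particle state

Two particles can occupy a boundary site together, in the state $e'$. We show that this imposes no further condition. For rapidities $\lambda_1,\dots,\lambda_n$, put

$$P(w)=\prod_{k}\sinh(w-\theta_k)\sinh(w+\theta_k),\qquad Q(w)=\prod_{i}\sinh(w-\lambda_i)\sinh(w+\lambda_i),$$

$$\mu(w)=\prod_i\mu_{\lambda_i}(w)=\frac{Q(w-\eta/2)}{Q(w+\eta/2)}.$$

From now on the rapidities are *admissible*. This means that, for all signs and all $i\ne j$:

- $\lambda_i\pm\lambda_j\notin\Sigma$, $\ 2\lambda_i\notin\{0,\pm\eta\}+i\pi\mathbb Z$, and $P(\lambda_i\pm\frac\eta2)\ne0$;
- the matrices $\check R(\pm\lambda_i\pm\lambda_j)$, $\check R(\pm\lambda_i\pm\theta_k-\frac\eta2)$ and $K^\pm(\pm\lambda_i-\frac\eta2)$ are finite.

**Lemma 4.** *Let $Z(\theta):\mathcal M\to V\otimes\mathcal M$ satisfy (11), with $Z_0$ diagonalizable. Suppose that a vector $|f\rangle$ satisfies*

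$$K^-(\theta)Z(-\theta)|f\rangle-\mu(\theta)Z(\theta)|f\rangle=e'\otimes\delta(\theta).$$

*Suppose also that each weight $\chi$ occurring in $\delta$ satisfies $\mu(\theta)\chi(\theta)/\chi(-\theta)=\mu_{\lambda_i}(\theta)\mu_{\lambda_j}(\theta)$ for some $i\ne j$. Then $\delta=0$.*

*The same holds for a covector with $K^+(\theta)\langle0|Z(\theta)-\mu(\theta)\langle0|Z(-\theta)=e'\otimes\delta(\theta)$, after interchanging $\chi(\theta)$ and $\chi(-\theta)$.*

*Proof.* Apply (3), in the variables $v,w$, to $Z(-v)Z(-w)|f\rangle$. Use (11) for each $\check R$ and the hypothesis for each $K$. The terms without $\delta$ cancel, and the $e\otimes e'$ component of the rest is

$$\big[d(v+w)Z_0(-w)-\mu(w)d(v-w)Z_0(w)\big]\delta(v)=H(v,w)Z_0(-v)\delta(w).$$

Here $H(v,w)$ is the entry of $\check R(v-w)K_1^-(v)\check R(v+w)$ from $e'\otimes e$ to $e\otimes e'$. Write the weight-$\chi$ part of $\delta(v)$ as $\chi(-v)\hat\delta(v)$. Then

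$$E(v,w)\hat\delta(v)=H(v,w)\hat\delta(w),\qquad E(v,w)=d(v+w)-\mu_{\lambda_i}(w)\mu_{\lambda_j}(w)d(v-w).$$

If $\hat\delta\ne0$, it follows that $E(v,w)E(w,v)=H(v,w)H(w,v)$.

Let $w\to\lambda_i-\eta/2$ with $v$ generic. By admissibility the right side stays finite, whereas $E(v,w)$ has a pole. The limit of $E(w,v)$ is a non-zero function of $v$, because it has a pole at $v=\lambda_j-\eta/2$. This is a contradiction.

For the covector, apply (3) to $\langle0|Z(w)Z(v)$ and take the $e'\otimes e$ component. The same function $E$ results, and the argument is unchanged. ∎

### 2.4 The $n$-particle state

Let $g$ be an eigenwave of the reduced model with inhomogeneities $\lambda_1,\dots,\lambda_n$, factor $\nu$ and eigenvalue $\tilde\Lambda$. For a signed permutation $y$ of $\lambda$, consider the space $W^{\le1}$ of the lines $\xi_i=y_i-\eta/2$. Identify different orderings by Lemma 1(b), and let $\mathcal M$ be the direct sum over the $2^n$ choices of signs. Define

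$$f(y)=\frac{g(y)}{\prod_i\sinh2y_i\prod_{i<j}b(y_i+y_j)},\qquad |f\rangle=\sum_{\rm signs}\iota f(y),\qquad \Psi=\langle0|Z(\theta_N)\cdots Z(\theta_1)|f\rangle.\tag{15}$$

The covector $\langle0|$ takes the coefficient of $e^{\otimes n}$ in every summand. By the first relation in (10), $|f\rangle$ does not depend on the orderings. By (11), $\Psi$ satisfies the same exchange relation in the $\theta_k$.

**The left end.** Work modulo the invariant subspace of vectors killed by all products $\langle0|Z\cdots Z$. We claim that

$$K^-(\theta)Z(-\theta)|f\rangle=\mu(\theta)Z(\theta)|f\rangle.\tag{16}$$

When the new site has level 0, this is the definition of $\mu$.

When it has level 1, exactly one line has dropped to level 0. Order that line first and call its rapidity $\pm y_1$. By the cutting rule, its amplitude is $\gamma(\pm y_1-\theta)\prod_{j>1}\varphi(y_j-\theta)$. Moving the emptied line to the last position gives a factor $\prod_{j>1}b(y_j\mp y_1)^{-1}$.

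In the last position an empty line has no effect on $Z$, so the two signs are identified in the quotient. They contribute the one-particle sum of Lemma 3, with

$$g_\pm=\frac{f(\pm y_1,y_2,\dots)}{\prod_{j>1}b(y_j\mp y_1)}=\pm C\,g(\pm y_1,y_2,\dots)$$

and a scalar $C$ independent of the sign. The left relation in (10) gives $g_+=-k_1^-(y_1)g_-$. This proves (16) at level 1.

At level 2 exactly two lines have been emptied, so Lemma 4 completes the proof of (16).

**The right end.** In each summand put

$$\hat Z(\theta)=Z(\theta)\prod_i\varphi(y_i-\theta)^{-1},\qquad \hat f(y)=f(y)\prod_{i,k}\varphi(y_i-\theta_k).$$

These replacements do not change $\Psi$. Keep $|\hat f\rangle$ fixed, and let $\mathcal N$ be the invariant subspace that it generates under $\hat Z$. We seek

$$K^+(\theta)\langle0|\hat Z(\theta)=\mu(\theta)\langle0|\hat Z(-\theta)\quad\text{on }\mathcal N.\tag{17}$$

Level 0 is again immediate. At level 1 only one line is still occupied. Order it last, fix $y_1,\dots,y_{n-1}$, and consider the two summands $y_n=\pm y$.

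Let $\pi_\pm$ project onto these summands modulo the states whose last line is empty, and then divide by $\prod_{i<n}b(\pm y-y_i)$. On both quotients, $\hat Z$ acts as the same operator $\hat Z'\otimes1$. Hence the relation

$$\pi_-=-k_n^+(y)\,\pi_+$$

holds on all of $\mathcal N$ once it holds on $|\hat f\rangle$. Insert (15) and (10), and use $b(w)/b(-w)=\sinh(w-\eta)/\sinh(w+\eta)$. We find that it holds on $|\hat f\rangle$ provided that

$$\nu(y)=\frac{P(y+\eta/2)}{P(y-\eta/2)}\,\frac{Q^y(y-\eta)}{Q^y(y+\eta)},\qquad y=\pm\lambda_1,\dots,\pm\lambda_n.\tag{18}$$

Here $Q^y$ is $Q$ without the factor belonging to $\pm y$. These are the *Bethe Ansatz equations*, which we now impose.

Moving the occupied line to the first position produces exactly the denominator included in $\pi_\pm$. So the two summands contribute to $\langle0|\hat Z(\theta)$ the term

$$\prod_{i<n}\varphi(y_i-\theta)^{-1}\sum_\pm\hat\gamma(\pm y-\theta)(\langle0|\otimes1)\pi_\pm.$$

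Lemma 3 now gives (17) at level 1, and Lemma 4 gives it at level 2. Undoing the normalization, we obtain $K_N^+(\theta_N)\Psi(\theta)=\Psi(\dots,-\theta_N)$.

**The unwanted terms.** Take $u$ generic, and let $\mathcal Z(\theta)=L(\theta)(1\otimes Z(\theta))$ act on $A\otimes\mathcal M$. By (8),

$$t(u)\Psi=\langle B|\mathcal T|B\rangle,\qquad \mathcal T=\mathcal Z(\theta_N)\cdots\mathcal Z(\theta_1),$$

where $|B\rangle=\beta^-\otimes|f\rangle$ and $\langle B|=\beta^+\otimes\langle0|$. The weights of $\mathcal Z_0$ are

$$\chi(\theta)=\alpha(\theta)\prod_{l_i=1}\varphi(y_i-\theta),\qquad \alpha(\theta)=\frac{b_k(u-\theta)b_{k'}(\bar u-\theta)}{d(\bar u-\theta)}.$$

Let $\Pi_1$ and $\Pi_0$ be the projectors on $l=(1,\dots,1)$ and $l=(0,\dots,0)$. The unital algebra generated by $\mathcal Z_0$ consists of all functions of the weight. It contains $\Pi_0$ and $\Pi_1$, because $\chi$ determines $l$.

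By (9), the left relation (16) passes from $\Psi$ to $t(u)\Psi$, on chains of any length with any inhomogeneities. Add sites at both ends and take their $e$-components. This gives

$$\langle B|G'\,\mathcal T\,G\,\big[\mathcal Z_0(-w)-\mu(w)\mathcal Z_0(w)\big]|B\rangle=0$$

for all functions $G,G'$ of the weight. The bracket vanishes on a weight space only if

$$\alpha(-w)/\alpha(w)=\prod_{l_i=0}\mu_{\lambda_i}(w).$$

All poles on the left move with $u$. The right side has a fixed pole unless the product is empty. For generic $w$ the bracket is therefore invertible on the image of $1-\Pi_1$, and so

$$\langle B|\Pi_0\mathcal T(1-\Pi_1)|B\rangle=0.$$

Repeat the argument with (17) and the hatted operators. The bracket now vanishes only if $\alpha(w)/\alpha(-w)=\prod_{l_i=1}\mu_{\lambda_i}(w)$. Hence $\langle B|(1-\Pi_0)\mathcal T|B\rangle=0$. Together, the two identities give

$$t(u)\Psi=\langle B|\Pi_0\mathcal T\Pi_1|B\rangle.$$

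**The wanted terms.** By Lemma 1(a), $\Pi_1|B\rangle=\sum_{\rm signs}\sum_k\iota(\beta_k^-\otimes f(y))$. Move the two lines of $A$ to the last positions. They have total level 2 at both ends of the chain, so by the cutting rule they contribute only their weight $\alpha(\theta_j)$ at each site.

The move multiplies the initial vector by a string $\mathbf r_k$ of the matrices $\check r_{k1}(u-\xi_i)\check r_{2-k,1}(\bar u-\xi_i)$. It divides the final covector by the scalars $\check r_{k0}\check r_{2-k,0}$. Thus $t(u)\Psi$ is given by (15), with $f$ replaced by

$$\sum_{k=0}^2\ \prod_{j=1}^N\frac{b_k(u-\theta_j)b_{2-k}(\bar u-\theta_j)}{d(\bar u-\theta_j)}\ \frac{(1\otimes\beta_k^+)\,\mathbf r_k\,(\beta_k^-\otimes f)}{\prod_ib_k(u-\xi_i)b_{2-k}(\bar u-\xi_i)}.$$

For $k=0$, each particle contributes $b(u+\xi_i)/b(\xi_i-u)=\mu_{\lambda_i}(u)$, by Lemma 1(b) and (6). The last fraction is then $\Omega(u)\mu(u)f$. For $k=2$ it is likewise $\bar\Omega(u)\mu(\bar u)f$.

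For $k=1$, use (13) and formula (8) for the reduced model. With $\tilde u=u+\eta/2$, the last fraction becomes

$$\frac{b(2u)b(2\bar u)\tilde\Lambda(\tilde u)}{\prod_ib(\tilde u-y_i)b(\tilde u+y_i)}\,f.$$

None of the three coefficients depends on the signs of the $y_i$. This proves the first two assertions of the following theorem.

**Theorem 1.** *Consider a three-level model and admissible rapidities $\lambda_1,\dots,\lambda_n$. Let $g$ be an eigenwave of the reduced model that satisfies (18).*

*(a) The vector (15) satisfies $t(u)\Psi=\Lambda(u)\Psi$, where*

$$\begin{aligned}\Lambda(u)={}&\Omega(u)\frac{Q(u-\frac\eta2)}{Q(u+\frac\eta2)}+b(2u)b(2\bar u)\frac{P(u)}{P(u+\eta)}\frac{Q(u+\frac{3\eta}2)}{Q(u+\frac\eta2)}\tilde\Lambda(u+\tfrac\eta2)\\&+\bar\Omega(u)\frac{P(u)P(\bar u+\eta)}{P(u+\eta)P(\bar u)}\frac{Q(\bar u-\frac\eta2)}{Q(\bar u+\frac\eta2)}.\end{aligned}\tag{19}$$

*(b) Whenever the matrices in (10) are finite, $\Psi\prod_kQ(\theta_k-\eta/2)$ is an eigenwave with factor $\mu$.*

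*(c) If $g\neq0$, $N\ge2n^2$ and no difference $\theta_j-\theta_k$ lies in $\eta+i\pi\mathbb Z$, then $\Psi\neq0$.*

To prove (c), iterate the amplitude found at the left end. The component of $\Psi$ with level 1 at the sites $j_1<\dots<j_n$ is

$$\sum_y\ \bigotimes_i\Big[\gamma(y_i-\theta_{j_i})\prod_{k<j_i}\varphi(y_i-\theta_k)\Big]\frac{f(y)}{\prod_{i<j}b(y_j-y_i)},$$

summed over all signed permutations. Let $j_i$ run over the $i$th block of $2n$ consecutive sites. Up to invertible factors depending only on $j$ or only on $y$, the bracket is

$$\prod_{k<j}\sinh(y-\theta_k-\tfrac\eta2)\prod_{k>j}\sinh(y-\theta_k+\tfrac\eta2),$$

with $k$ in the block.

These $2n$ trigonometric polynomials of degree $2n-1$ are linearly independent. Indeed, in a linear relation take the least $j$ that occurs, cancel the common factor, and set $y=\theta_j+\eta/2$. Their values at the $2n$ points $\pm\lambda_i$ therefore form an invertible matrix. So $\Psi=0$ would force every $f(y)$ to vanish. ∎

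## 3. Explicit results

The $R$-matrices of $U_q[\mathrm{sl}(r|2m)^{(2)}]$ and $U_q[\mathrm{osp}(r|2m)^{(1)}]$ act on a basis $e_1,\dots,e_{r+2m}$ with parities $p_\alpha$. The first $m$ and last $m$ vectors are odd. Put $\alpha'=r+2m+1-\alpha$, $x=e^{2u}$ and $q=e^\hbar$, with $q^4\ne1$.

We use the following facts from [8–11]. Up to a common factor, $e_\alpha\otimes e_\alpha$ is multiplied by $x^{1-p_\alpha}-q^2x^{p_\alpha}$ when $\alpha\neq\alpha'$. For $\beta\ne\alpha,\alpha'$,

$$\check R(e_\alpha\otimes e_\beta)=(-1)^{p_\alpha p_\beta}q(x-1)\,e_\beta\otimes e_\alpha+(1-q^2)x^{[\alpha<\beta]}\,e_\alpha\otimes e_\beta,\tag{20}$$

where $[\alpha<\beta]$ is 1 if $\alpha<\beta$ and 0 otherwise. The remaining entries are rational in $x$ and lie in the neutral sector spanned by the $e_\alpha\otimes e_{\alpha'}$. After normalization, (1) and (2) hold. The tensor $s$ is neutral, and $e^{-2\rho}$ equals $-q^{r-2m}$ for the first series and $q^{r-2m-2}$ for the second.

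Take $e=e_1$ and $e'=e_{1'}$. Then (4) and (5) hold with $D=1$ and $\eta=-(-1)^{p_1}\hbar$, except for signs in the transmission amplitudes.

Let $\sigma$ be the diagonal matrix with those signs on $V_1$ and with 1 on $e,e'$. Up to an overall sign, it is a product of powers of the parity and of $(-1)^{\rm level}$. Hence $\sigma\otimes\sigma$ commutes with $\check R$ and fixes $s$. Replacing $\check R$ by $(1\otimes\sigma)\check R(1\otimes\sigma)$ and $s$ by $(1\otimes\sigma)s$ removes the signs. For even $K^\pm$, this merely conjugates the chain by $\sigma$ on every second site.

The correction in (12) affects only the neutral sector. The reduced matrix therefore inherits the charged entries listed above, and the construction can be repeated with $e=e_2$, then $e_3$, and so on.

The same reasoning applies to the Jimbo-type $U_q[\mathrm{osp}(2r+2|2m)^{(2)}]$ matrix [9, 12], which includes $D^{(2)}_{r+1}$. It has two neutral basis vectors. For their antisymmetric combination both reflection amplitudes are $(1-q^2)x^{1/2}$, so $D$ acquires one zero eigenvalue.

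In all three series, suppose that the even matrices $K^\pm$ are diagonal outside a non-empty central block that contains the neutral basis vectors. Theorem 1 then lifts eigenwaves from the chain on that block, however $K^\pm$ act inside it. For diagonal $K^\pm$ the block can be taken of dimension one or two.

We now finish the calculation for the first two series with $r$ odd and $K^\pm$ diagonal. There are $\ell=m+(r-1)/2$ steps. Put $\eta_j=\hbar$ for $0\le j<m$ and $\eta_j=-\hbar$ for $m\le j<\ell$. Starting from $\rho_0=\rho$ and $u_0=u$, define

$$\rho_{j+1}=\rho_j-\eta_j,\qquad u_{j+1}=u_j+\eta_j/2,\qquad \bar u_j=-u_j-\rho_j,\qquad \eta_\ell=2\rho_\ell.$$

Start also from $K^\mp_{(0)}=K^\mp$, normalized to have first entry 1. Equation (14) becomes

$$\kappa^\mp_{j+1}(y)K^\mp_{(j+1)}(y)=\frac{e^{\pm\eta_j}\sinh2y\;K^\mp_{(j)}(y-\eta_j/2)-e^{\pm2y}\sinh\eta_j}{\sinh(2y-\eta_j)}.\tag{21}$$

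On the right the first and last entries are deleted. The scalar $\kappa_{j+1}^\mp$ makes the new first entry equal to 1.

Let $b_{(j)},\Omega_j,\bar\Omega_j$ be the functions (5) and (13) of the $j$th normalized model. Let $Q_0=P$, and let $Q_j$ be built like $Q$ from $n_j$ rapidities, for $1\le j\le\ell$. With $Q_{\ell+1}=Q_\ell$, put

$$X_j(w)=\frac{Q_j(w+\eta_j)\,Q_{j+1}(w-\eta_j/2)}{Q_j(w)\,Q_{j+1}(w+\eta_j/2)},\qquad C_j=\prod_{i=0}^{j-1}b_{(i)}(2u_i)\,b_{(i)}(2\bar u_i)\,\kappa^-_{i+1}(u_{i+1})\,\kappa^+_{i+1}(\bar u_{i+1}).$$

**Theorem 2.** *Suppose that the rapidities are admissible at each step. Suppose that each rapidity $\lambda$ of $Q_j$, $1\le j\le\ell$, satisfies*

$$\kappa_j^+(\lambda)\kappa_j^-(\lambda)\,\frac{Q_{j-1}(\lambda-\frac{\eta_{j-1}}2)}{Q_{j-1}(\lambda+\frac{\eta_{j-1}}2)}\,\frac{Q_j^\lambda(\lambda+\eta_j)}{Q_j^\lambda(\lambda-\eta_{j-1})}\,\frac{Q_{j+1}(\lambda-\frac{\eta_j}2)}{Q_{j+1}(\lambda+\frac{\eta_j}2)}=1,\tag{22}$$

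*where in this equation $Q_{\ell+1}$ means $Q_\ell^\lambda$. Then the vector obtained by $\ell$ applications of (15) satisfies $t(u)\Psi=\Lambda(u)\Psi$, with*

$$\Lambda(u)=\frac{P(u)}{P(u+\eta_0)}\Big\{\sum_{j=0}^{\ell-1}C_j\big[\Omega_j(u_j)X_j(u_j)+\bar\Omega_j(u_j)X_j(\bar u_j)\big]+C_\ell X_\ell(u_\ell)\Big\}.\tag{23}$$

*Proof.* For $1\le j<\ell$, the reduced matrix is the $j$th normalized matrix times the ratio of diagonal amplitudes

$$a_j(w)=\pm\frac{\sinh(w+\eta_j)}{\sinh(w+\eta_{j-1})}.$$

The last reduced matrix is a scalar $a_\ell(w)$, rational in $e^{2w}$. By Lemma 2,

$$a_\ell(w)a_\ell(w+\rho_\ell)=b_{(\ell-1)}(w)\,b_{(\ell-1)}(w+\rho_\ell-\eta_{\ell-1}).$$

We have $e^{\eta_\ell}=-1/q$ or $q$, so $\eta_\ell\equiv\pm\eta_{\ell-1}$ modulo $i\pi$. Substitution then shows that the equation is solved by

$$a_\ell(w)=\pm\frac{\sinh(w+\eta_\ell)\sinh(w-\eta_\ell/2)}{\sinh(w+\eta_{\ell-1})\sinh(w+\eta_\ell/2)}.$$

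The ratio of two solutions is rational in $e^{2w}$ and has period $2\rho_\ell$. It equals $\pm1$ when $q$ is not a root of unity, and continuity in $q$ gives the formula in general. The signs will not matter, since the $a_j$ occur in pairs.

The scalars $a_j$ and $\kappa_j^\pm$ are unitary, so the first two relations in (10) consistently define a scalar standing wave. Carrying one rapidity to the left end and back gives its factor,

$$\kappa_j^+(\lambda)\kappa_j^-(\lambda)\prod_{\lambda'\neq\lambda}a_j(\lambda-\lambda')a_j(\lambda+\lambda').$$

For $j=\ell$ this is the initial eigenwave. For $j<\ell$, multiply it by the eigenwave supplied by Theorem 1(b), whose factor is the last ratio in (22). In both cases (18) becomes (22), and the equation for $-\lambda$ is its reciprocal.

By (7), the same scalars multiply the eigenvalue by $\kappa_j^-(u_j)\kappa_j^+(\bar u_j)\prod_\lambda a_j(u_j-\lambda)a_j(u_j+\lambda)$. Inserting this into (19) and iterating gives (23). ∎

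For $K^\pm=1$, equation (21) gives $\kappa_j^\pm=1$ at every step.

The Yang–Zhang model has the data of the twisted series with $r=m=1$. For a homogeneous chain, (22) reads

$$\left[\frac{\sinh(\lambda_k+\hbar/2)}{\sinh(\lambda_k-\hbar/2)}\right]^{2N}=\frac{A_-+qB_-e^{2\lambda_k}}{A_-e^{2\lambda_k}+qB_-}\;\frac{A_+e^{2\lambda_k}-B_+}{A_+-B_+e^{2\lambda_k}}\prod_{i\ne k}\prod_\pm\frac{\cosh(\lambda_k\pm\lambda_i+\hbar/2)}{\cosh(\lambda_k\pm\lambda_i-\hbar/2)}.$$

In the notation of [1], $B=\beta_{2,2}-\beta_{1,1}$ and $A=2-B$ at each end. With equal parameters at the two ends and $x_k=e^{2\lambda_k}/q$, these are the explicit equations of [1].

## 4. Conclusion

We have proved a reduction step of the boundary ABA for every three-level model and every number of particles. It yields the Bethe states, eigenvalues and Bethe Ansatz equations of the open $U_q[\mathrm{sl}(r|2m)^{(2)}]$ and $U_q[\mathrm{osp}(r|2m)^{(1)}]$ chains for all odd $r$, all $m$, and any two diagonal boundaries.

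In even dimension, including the series $U_q[\mathrm{osp}(2r+2|2m)^{(2)}]$, it leaves a two-state chain whose solution we have not written out. We make no claim about completeness of the Bethe states, and the non-vanishing condition in Theorem 1(c) is only sufficient.

## Appendix. The fundamental relations

**Proof of (8) and (9).** Contracting (2) twice with $s^*$ gives

$$(1\otimes s^*)\check R_1(w)=d(w)(s^*\otimes1)\check R_2(-w-\rho).\tag{A.1}$$

From (2) and (A.1),

$$L(\theta)(\beta^-\otimes z)=\check R_1(u-\theta)K_1^-(u)\check R_1(u+\theta)(z\otimes s),$$

$$(1\otimes\beta^+)L(\theta)=d(u-\theta)d(u+\theta)(s^*\otimes1)\check R_2(\bar u+\theta)K_3^+(\bar u)\check R_2(\bar u-\theta).$$

Repeating the first calculation site by site gives (8). Applying (3) to the two identities gives (9).

**Proof of (13).** Take two lines with $\xi_1-\xi_2=w$. Use (2) with argument $-w$ and $z=e$, and take the $e$-component of the first factor. This shows that the weight vector $\check R(-w)(e'\otimes e)$ is proportional to $(Y_+(w-\rho)\otimes1)s$. Comparing leading terms,

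$$\iota s_0=(Y_+(w-\rho)\otimes1)s\equiv s_0+(c_+(w-\rho)\otimes1)s_1\pmod{e'\otimes e}.\tag{A.2}$$

Similarly, (A.1) shows that $s^*(1\otimes Y_-(-w-\rho))$ is proportional to the $e\otimes e'$ row of $\check R(w)$. It therefore vanishes on $W_{(0,2)}$ and $W_{(1,1)}$. It also agrees with $s^*$ on $e'\otimes e$.

For $w=u-\bar u$, the arguments of $Y_+$ and $Y_-$ are $2u$ and $2\bar u$. This gives $\Omega$ and $\bar\Omega$. Subtracting the vector (A.2) from $\beta^-$, and the above covector from $\beta^+$, gives $\beta_1^\mp$.

**Proof of Lemma 2.** Relations (1) for $\check r$ follow from Lemma 1(b).

For crossing, let $\mathcal L_{jk}:A\otimes V_k\to V_j\otimes A$ be the blocks of $\mathcal L=\check R_1(v+w)\check R_2(v)$. Put

$$\tilde{\mathcal L}=\mathcal L_{11}-\mathcal L_{10}\mathcal L_{00}^{-1}\mathcal L_{01}.$$

For $z\in V_1$ we have $\iota(a\otimes z)=\iota a\otimes z+a'\otimes e$ for some $a'\in A$. By Lemma 1, its image under $\mathcal L$ has no component in $V_0\otimes A$. This fixes $a'$, and the component in $V_1\otimes A$ is then $\tilde{\mathcal L}(\iota a\otimes z)$.

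Thus $\tilde{\mathcal L}$ acts on each weight space of $A$ by the maps of Lemma 1(b). Modulo $e'\otimes e$, it acts on $V_1\otimes V_1$ as $\check r_1(v+w)\check r_2(v)$. Also,

$$\tilde{\mathcal L}(\iota s_0\otimes z)=\frac{b(v)}{b(-v-w)}\,z\otimes\iota s_0.$$

For generic $v$, the operator $\tilde{\mathcal L}$ is regular at $w=\tilde\rho$. There the right side of (A.2) has a simple pole, with residue proportional to $\tilde s$. Taking residues modulo $e'\otimes e$ gives

$$\check r_1(v+\tilde\rho)\check r_2(v)(\tilde s\otimes z)=\tilde d(v)\,z\otimes\tilde s,$$

which is (2).

For the reflection equations, let $S=(1\otimes s\otimes1)s$. Two applications of (2) give $\check R_3(w)S=\check R_1(w)S$. Therefore (3) for $K^-$, applied to $S$, is equivalent to

$$\check R_1(u-v)\check R_2(\bar u-v)\,\beta^-(u)\otimes\beta^-(v)=\check R_3(u-v)\check R_2(\bar u-v)\,\beta^-(v)\otimes\beta^-(u).$$

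By (A.1), equation (3) for $K^+$ is likewise equivalent to

$$[\beta^+(v)\otimes\beta^+(u)]\check R_2(u-\bar v)\check R_3(v-u)=[\beta^+(u)\otimes\beta^+(v)]\check R_2(u-\bar v)\check R_1(v-u).$$

Project the first identity onto $W_{(1,1,1,1)}$, and restrict the second to that space. By Lemma 1 and a cut between the two pairs of lines, this replaces $\check R$ by $\check r$ and $\beta^\pm$ by $\beta_1^\pm$. The equivalences used only crossing, which now holds for $\check r$. Reading them backwards with (13) proves (3) for $k^\pm$.

Finally, $k^\pm$ are invertible by Lemma 3, whose proof does not use Lemma 2. ∎
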